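\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\laz}{\mathrm{L}}
\newcommand{\dl}{d_{\mathrm{L}}}
\newcommand{\dc}{d_{\mathrm{c}}}
\newcommand{\da}{d_{\mathrm{ave}}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Averaging at two consecutive time steps:\\ A short proof of the Hermon--Peres theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be the transition matrix of a finite irreducible reversible Markov chain. Answering a question of Aldous and Fill, Hermon and Peres showed that shortly after time $t$ the averaged kernel $(P^k+P^{k+1})/2$ is almost as close to equilibrium, in total variation, as the heat kernel $e^{t(P-I)}$ is at time $t$. Their proof combines a coupling with Stein's maximal inequality. We give a proof which needs neither. It uses one test function, the elementary bound $x^k(1-x)\le 1/(k+1)$ on $[0,1]$, and a Chernoff estimate, and it gives the full theorem with all constants equal to $4$. A variant of the test function removes the logarithmic factor from the theorem.
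\end{abstract}

\section{Introduction}

Throughout, $P$ is an irreducible transition matrix on a finite set $\Omega$, with stationary distribution $\pi$. We assume that it is \textbf{\emph{reversible}}: $\pi(x)P(x,y)=\pi(y)P(y,x)$ for all $x,y$. The powers of $P$ need not converge, since $-1$ may be an eigenvalue. Three remedies are the \textbf{\emph{continuous-time}}, the \textbf{\emph{lazy}} and the \textbf{\emph{averaged}} chains, whose kernels are
\[
H_t:=e^{t(P-I)},\qquad P_{\laz}^k:=\Big(\frac{I+P}{2}\Big)^k,\qquad A_k:=\frac{P^k+P^{k+1}}{2},
\]
for real $t\ge0$ and $k\in\Z_+:=\{0,1,2,\ldots\}$. The first two run the original chain for a random number of steps whose variance grows linearly with time. The third uses a single coin toss.

For a distribution $\nu$ and a function $f$ on $\Omega$ we write $\nu f:=\sum_x\nu(x)f(x)$. The \textbf{\emph{total-variation distance}} from $\nu$ to $\pi$ is
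\begin{equation}\label{eq:TV}
\|\nu-\pi\|_{\TV}:=\max_{B\subset\Omega}\big(\nu(B)-\pi(B)\big)=\max_{g:\Omega\to[0,1]}(\nu g-\pi g).
\end{equation}
Given an initial distribution $\mu$, set
\[
\dc(t,\mu):=\|\mu H_t-\pi\|_{\TV},\quad \dl(k,\mu):=\|\mu P_{\laz}^k-\pi\|_{\TV},\quad \da(k,\mu):=\|\mu A_k-\pi\|_{\TV}.
\]
All three are non-increasing in time. Dropping $\mu$ from the notation means maximizing over it.

Aldous and Fill \cite[Open Problem 4.17]{AF} asked for functions $\phi$ and $\psi$, not depending on the chain, such that $\phi(t)/t\to1$ as $t\to\infty$, $\psi(x)\to0$ as $x\to0$, and $\da(\phi(t))\le\psi(\dc(t))$ for all $t\ge 0$. Hermon and Peres \cite{HP} solved the problem in a quantitative form. Following them, let
\[
\phi_{\alpha,C}(t):=t+\big\lceil C\,t^{\frac12+\alpha}\sqrt{\alpha\log t}\,\big\rceil,
\qquad
\psi_{\alpha,C}(x):=\min\big\{1,\;x+C|\log(2x)|^{-\alpha}\big\},
\]
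with $\psi_{\alpha,C}(0):=0$ and $\psi_{\alpha,C}(1/2):=1$. Our purpose is to give a short proof of their main result \cite[Theorem 1.1]{HP}, stated there with unspecified absolute constants.

\begin{theorem}[Hermon and Peres]\label{thm:main}
For every finite irreducible reversible chain, every initial distribution $\mu$, every $0<\alpha\le1/2$ and every integer $t\ge1$,
\begin{align}
\dl(\phi_{\alpha,4}(t),\mu)&\le\dc(t/2,\mu)+4t^{-\alpha},\label{eq:main1}\\
\da(\phi_{\alpha,4}(t),\mu)&\le\dl(2t,\mu)+4t^{-\alpha},\label{eq:main2}\\
\da(\phi_{\alpha,4}(t),\mu)&\le\dc(t,\mu)+4t^{-\alpha}.\label{eq:main3}
\end{align}
The same inequalities hold for the worst-case distances.
\end{theorem}

We take $t$ to be an integer so that the left-hand sides are defined; Remark \ref{rem:real} covers real $t$. As in \cite[Theorem 1.2]{HP}, the answer to Aldous and Fill's question follows.

\begin{theorem}[Hermon and Peres]\label{thm:AF}
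For every finite irreducible reversible chain, every $0<\alpha<1/2$ and every real $t\ge0$,
\[
\da\big(\phi_{\alpha,4}(\max\{\lceil t\rceil,1\})\big)\le\psi_{\alpha,6}(\dc(t)).
\]
\end{theorem}

Here is the idea behind \eqref{eq:main3}. For each $j\le n$, the number $\mu A_n(B)$ is the integral of $A_{n-j}1_B$ against $\mu P^j$. We know nothing about any single $\mu P^j$, only about their Poisson mixture $\mu H_t$. So we replace the functions $A_{n-j}1_B$, for $j$ near $t$, by their pointwise maximum $g$. Since $g$ does not depend on $j$, we can now mix over $j$. Since consecutive functions $A_k1_B$ are close in $L^2(\pi)$, the mean $\pi g$ is not much larger than $\pi(B)$.

The proof of Theorem \ref{thm:main} occupies \S\ref{s:envelope} and the first half of \S\ref{s:proof}. In \S\ref{s:nolog}, which is not needed for it, we adjust $g$ to obtain a stronger estimate.

\begin{proposition}\label{prop:nolog}
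For every finite irreducible reversible chain, every $\mu$ and all integers $t,m\ge1$,
\begin{align}
\dl(t+m,\mu)&\le\dc(t/2,\mu)+11\sqrt t/m,\label{eq:nolog1}\\
\da(t+m,\mu)&\le\dl(2t,\mu)+11\sqrt t/m,\label{eq:nolog2}\\
\da(t+m,\mu)&\le\dc(t,\mu)+11\sqrt t/m.\label{eq:nolog3}
\end{align}
\end{proposition}

\begin{remark}
For $m=\lceil s\sqrt t\rceil$ the error is at most $11/s$, whereas \cite[Proposition 1.5]{HP} gives $C\sqrt{\log s}/s$ for $2\le s\le e^t$. Taking $s=t^\alpha$ shows that the factor $\sqrt{\alpha\log t}$ can be deleted from $\phi_{\alpha,C}$ in Theorem \ref{thm:main}, at the price of a larger constant in the error. By the example in \S\ref{s:example}, the order $1/s$ in \eqref{eq:nolog2} is best possible.
\end{remark}

\subsection{Related work}

Peres and Sousi \cite{PS} proved that the averaged and the lazy chains have the same mixing time up to universal factors. They used stationary stopping times and an $L^2$ estimate modeled on one of Aldous \cite{Aldous}. Chen and Saloff-Coste \cite{CS} showed that cutoff for the lazy chain is equivalent to cutoff in continuous time, with no reversibility assumption. Hermon and Peres added the averaged chain to this equivalence in the reversible case, by combining Theorem \ref{thm:main} with easier inequalities in the opposite direction \cite[Proposition 1.8]{HP}.

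The only earlier proof of Theorem \ref{thm:main} known to us is the one in \cite{HP}, and we keep its plan: view one chain as another observed at a concentrated random time, and use that $P_{\laz}^k1_B$ and $A_k1_B$ vary slowly with $k$. The identity $A_{k+1}-A_k=\frac12P^k(P^2-I)$, which explains why two consecutive times suffice, is also used there. We depart from \cite{HP} in two ways. First, Hermon and Peres couple the chain, from the random time onwards, with a stationary copy, and condition on the time and place of the coupling. The test function $g$, which can be viewed as dual to this coupling, makes the construction unnecessary. Second, they bound a sum of increments by a multiple of the largest increment, and control the latter by Stein's maximal inequality \cite{Stein}. We integrate the increments one at a time, so we only need the norm of a single increment. That norm bound (Lemma \ref{lem:increment}) is classical; in operator theory it is known as discrete analyticity, see \cite{LX}. The penalized maximum in \S\ref{s:nolog} is modeled on the sup-convolution of convex analysis.

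\section{An envelope inequality}\label{s:envelope}

To treat the averaged and the lazy chains together, let
\[
(Q,K_k):=(P,A_k)\qquad\text{or}\qquad(Q,K_k):=(P_{\laz},P_{\laz}^k).
\]
In both cases $K_k$ is a stochastic matrix, $\pi K_k=\pi$ and $K_{j+k}=Q^jK_k$. We write $\|f\|_2:=(\pi f^2)^{1/2}$. Reversibility enters the proof of Theorem \ref{thm:main} only through the next lemma.

\begin{lemma}\label{lem:increment}
For all $k\in\Z_+$ and $B\subset\Omega$, we have $\|K_{k+1}1_B-K_k1_B\|_2\le 1/(k+1)$.
\end{lemma}

\begin{proof}
The operator $P$ is self-adjoint on $L^2(\pi)$, with eigenvalues $\lambda\in[-1,1]$. The corresponding eigenvalue of the self-adjoint operator $K_{k+1}-K_k$ has absolute value at most $x^k(1-x)$ for some $x\in[0,1]$. Indeed, in the lazy case take $x=(1+\lambda)/2$, and in the averaged case take $x=|\lambda|$ and use $\frac12(1-\lambda^2)\le1-|\lambda|$. Finally,
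\[
(k+1)x^k(1-x)\le(1+x+\cdots+x^k)(1-x)\le1\qquad\text{and}\qquad\|1_B\|_2\le1.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:envelope}
Let $T$ be a $\Z_+$-valued random variable, let $\mu$ be a distribution on $\Omega$, and put $\nu:=\sum_j\Pr[T=j]\,\mu Q^j$. For all integers $0\le a\le b\le n$,
\[
\|\mu K_n-\pi\|_{\TV}\le\|\nu-\pi\|_{\TV}+\Pr\big[T\notin[a,b]\big]+\frac{b-a}{n-b+1}.
\]
\end{proposition}

\begin{proof}
Fix $B\subset\Omega$ and define, pointwise on $\Omega$,
\[
u_j:=K_{n-j}1_B,\qquad g:=\max_{a\le j\le b}u_j .
\]
Then $0\le g\le1$. If $j\in[a,b]$, then $\mu K_n(B)=\mu Q^ju_j\le\mu Q^jg$. For all other $j$ we use $\mu K_n(B)\le1+\mu Q^jg$. Averaging over the law of $T$ and applying \eqref{eq:TV},
\[
\mu K_n(B)\le\nu g+\Pr\big[T\notin[a,b]\big]\le\pi g+\|\nu-\pi\|_{\TV}+\Pr\big[T\notin[a,b]\big].
\]
Moreover $g\le u_a+\sum_{j=a}^{b-1}|u_{j+1}-u_j|$ and $\pi u_a=\pi(B)$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:increment},
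\[
\pi g\le\pi(B)+\sum_{j=a}^{b-1}\|u_{j+1}-u_j\|_2\le\pi(B)+\frac{b-a}{n-b+1}.
\]
Combine the last two displays and maximize over $B$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:AF}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The three inequalities correspond to three choices in Proposition \ref{prop:envelope}:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
\text{inequality}&(Q,K_k)&\text{law of }T&\nu\\ \hline
\eqref{eq:main1}&(P_{\laz},P_{\laz}^k)&\mathrm{Poisson}(t)&\mu e^{t(P_{\laz}-I)}=\mu H_{t/2}\\
\eqref{eq:main2}&(P,A_k)&\mathrm{Bin}(2t,1/2)&\mu P_{\laz}^{2t}\\
\eqref{eq:main3}&(P,A_k)&\mathrm{Poisson}(t)&\mu H_t
\end{array}
\end{equation}
Both laws satisfy $\E e^{\theta T}\le\exp(t(e^\theta-1))$; this is an equality for the Poisson law, and follows from $1+y\le e^y$ for the binomial law. As $e^\theta-1\le\theta+\theta^2$ for $|\theta|\le1$, we get
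\begin{equation}\label{eq:mgf}
\E e^{\theta(T-t)}\le e^{t\theta^2}\qquad\text{for }|\theta|\le1.
\end{equation}
Let $r:=2\sqrt{\alpha t\log t}\le2t$. Markov's inequality and \eqref{eq:mgf} with $\theta=\pm r/(2t)$ give
\[
\Pr[|T-t|>r]\le2e^{-r^2/(4t)}=2t^{-\alpha}.
\]
Let $a$ and $b$ be the smallest and largest elements of $\Z_+\cap[t-r,t+r]$, and let $n:=\phi_{\alpha,4}(t)=t+\lceil2t^\alpha r\rceil$. Then $b-a\le2r$ and $n-b\ge2t^\alpha r-r\ge t^\alpha r$, so $(b-a)/(n-b+1)\le2t^{-\alpha}$. Proposition \ref{prop:envelope} now reads
\[
\|\mu K_n-\pi\|_{\TV}\le\|\nu-\pi\|_{\TV}+4t^{-\alpha},
\]
which is \eqref{eq:main1}--\eqref{eq:main3}. Maximizing over $\mu$ gives the worst-case versions.
\end{proof}

\begin{remark}\label{rem:real}
Theorem \ref{thm:main} extends to real $t\ge1$, with $\phi_{\alpha,5}$ in place of $\phi_{\alpha,4}$ and discrete times rounded either way. There is nothing to prove if $t^\alpha\le4$. Otherwise $t>16$, and $y(t):=t^{1/2+\alpha}\sqrt{\alpha\log t}$ satisfies $y(t)>16$ and $y(\lceil t\rceil)\le1.1\,y(t)$. Hence $\phi_{\alpha,4}(\lceil t\rceil)\le t+2+4.4\,y(t)\le\lfloor\phi_{\alpha,5}(t)\rfloor$. Apply the theorem at $\lceil t\rceil$ and use monotonicity in time.
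\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:AF}]
We may assume that $|\Omega|>1$, and that $\dc(t)<1/2$, since $\psi_{\alpha,6}=1$ on $[1/2,1]$. We recall a standard lower bound on $\dc(t)$. Let $f$ be an eigenfunction of $P$ with eigenvalue $\lambda\ne1$, scaled so that $\max|f|=f(x)=1$ for some $x$. Then $\pi f=0$, and so
\[
e^{-2t}\le e^{t(\lambda-1)}=H_tf(x)-\pi f\le2\dc(t).
\]
Thus $0<|\log(2\dc(t))|\le2t$. By \eqref{eq:main3} and monotonicity,
\[
\da\big(\phi_{\alpha,4}(\lceil t\rceil)\big)\le\dc(t)+4t^{-\alpha}\le\dc(t)+4\sqrt2\,|\log(2\dc(t))|^{-\alpha}.
\]
Since $4\sqrt2<6$ and $\da\le1$, the claim follows.
\end{proof}

\section{Proof of Proposition \ref{prop:nolog}}\label{s:nolog}

The logarithm in Theorem \ref{thm:main} arises because $g$ treats all times in the window alike. We now penalize each time according to its distance from $t$.

Take $Q$, $K_k$, $T$ and $\nu$ from any row of \eqref{eq:table}, and let $n:=t+m$. Fix $B\subset\Omega$ and keep the notation $u_j=K_{n-j}1_B$. Define
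\[
J:=\{j\in\Z_+:|j-t|\le m/2\},\qquad w(j):=\frac{2\sqrt t}{m}\big(e^{|j-t|/\sqrt t}-1\big),\qquad g:=\max_{j\in J}\big(u_j-w(j)\big).
\]
Then $0\le u_t\le g\le1$. For every $j\in\Z_+$,
\[
\mu K_n(B)\le\mu Q^jg+w(j).
\]
For $j\in J$ this holds because $u_j\le g+w(j)$, and for $j\notin J$ because $w(j)\ge2|j-t|/m>1$. By \eqref{eq:mgf} with $\theta=\pm1/\sqrt t$, we have $\E e^{|T-t|/\sqrt t}\le2e$. Averaging over the law of $T$ therefore gives
\begin{equation}\label{eq:pen1}
\mu K_n(B)\le\pi g+\|\nu-\pi\|_{\TV}+(4e-2)\sqrt t/m.
\end{equation}

It remains to bound $\pi g$. For $j\in J\setminus\{t\}$, let $j'\in J$ be the neighbor of $j$ in the direction of $t$. By Lemma \ref{lem:increment} and the definition of $w$,
\[
\|u_j-u_{j'}\|_2\le\frac2m\qquad\text{and}\qquad c_j:=w(j)-w(j')\ge\frac2m\,e^{|j'-t|/\sqrt t}.
\]
Telescoping from $t$, and using $y-c\le y^2/(4c)$ for $c>0$ at each step, we get
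\[
g\le u_t+\sum_{j\in J\setminus\{t\}}\frac{(u_j-u_{j'})^2}{4c_j}.
\]
Each value of $|j'-t|$ occurs at most twice in this sum. Hence
\begin{equation}\label{eq:pen2}
\pi g-\pi(B)\le\frac1m\sum_{i\ge0}e^{-i/\sqrt t}\le\frac{1+\sqrt t}{m}\le\frac{2\sqrt t}{m}.
\end{equation}
Adding \eqref{eq:pen1} and \eqref{eq:pen2} and maximizing over $B$ yields $\|\mu K_n-\pi\|_{\TV}\le\|\nu-\pi\|_{\TV}+4e\sqrt t/m$. As $4e<11$, the three rows of \eqref{eq:table} give \eqref{eq:nolog1}--\eqref{eq:nolog3}. \qed

\section{Example}\label{s:example}

Let $t,m\ge1$ be integers, and set $n:=t+m$ and $\epsilon:=1/(4n)$. Consider the chain on two states which stays put with probability $\epsilon$ and switches with probability $1-\epsilon$. Its nontrivial eigenvalue is $2\epsilon-1$, so
\[
\da(n)=\frac\epsilon2(1-2\epsilon)^n\ge\frac1{16n}\qquad\text{and}\qquad\dl(2t)=\frac{\epsilon^{2t}}2\le\frac1{32n}.
\]
Consequently $\da(t+m)-\dl(2t)\ge1/(64m)$ whenever $m\ge t$. For each fixed $t$, the error in \eqref{eq:nolog2} thus has the correct order as $m\to\infty$. In particular, no bound of the form $o(1/s)$, with $s=m/\sqrt t$, can hold there. The example does not determine the best joint dependence of the error on $t$ and $m$.

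\end{document}
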